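\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.95cm,right=2.95cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\spt}{spt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Summability by prolongation of the rays]
{Transport densities with boundary costs: a short proof of the
summability estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the transport of a density $f$ to the boundary of a bounded
domain, the cost being the Euclidean distance plus a tax $g$ at the exit
point. Dweik proved that the transport density is in $L^p$ whenever $f$
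is, if the domain has a uniform exterior ball and $g$ is $C^{1,1}$ and
$\lambda$-Lipschitz with $\lambda<1$. We give a short elementary proof,
which yields an explicit constant and allows $g$ to be semi-concave
instead of $C^{1,1}$. By completing a square, we show that all the
transport rays can be prolonged beyond the boundary by a fixed length.
It follows that sliding along the rays has a Lipschitz inverse, and
H\"older's inequality concludes.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with the summability of the transport density when mass
may cross the boundary of the domain on payment of a tax. We begin by
recalling the problem in which no such exchange is allowed.

Throughout, $\Omega\subset\R^d$ is a bounded open set of diameter $D$,
and $\Pi_x,\Pi_y$ are the projections of $\R^d\times\R^d$ onto its
factors. For positive measures $f^+,f^-$ on $\bar\Omega$ with the same
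finite mass, the Kantorovich problem reads
\[
\min\Big\{\int|x-y|\dd\gamma\,:\,
\gamma\in\mathcal M^+(\bar\Omega\times\bar\Omega),\
(\Pi_x)_\#\gamma=f^+,\ (\Pi_y)_\#\gamma=f^-\Big\}.\tag{KP}
\]
In the import/export model of Maz\'on, Rossi and Toledo \cite{MRT}, the
marginals are prescribed only in $\Omega$. Mass enters at
$x\in\partial\Omega$ for the price $-g_1(x)$ and leaves at
$y\in\partial\Omega$ for the price $g_2(y)$, which leads to
\[
\min\Big\{\int|x-y|\dd\gamma
+\int_{\partial\Omega}g_2\dd(\Pi_y)_\#\gamma
-\int_{\partial\Omega}g_1\dd(\Pi_x)_\#\gamma\Big\}\tag{KPb}
\]
over the plans $\gamma\in\mathcal M^+(\bar\Omega\times\bar\Omega)$ whose
marginals, restricted to $\Omega$, are $f^+$ and $f^-$.

To a pair $(x,y)$ with $x\neq y$ we attach
\[
e:=\frac{x-y}{|x-y|},\qquad x_s:=x-se,
\]
so that $x_s$ is the point reached from $x$ after travelling a length
$s$ towards $y$. For a second pair $(x',y')$ we write $e'$ and $x'_s$.
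The \emph{transport density} of a plan $\gamma$ is the measure $\sigma$
given by
\begin{equation}\label{eq:sigma}
\int\varphi\dd\sigma
=\int\!\!\int_0^{|x-y|}\varphi(x_s)\dd s\dd\gamma
=\int_0^D\!\!\int_{\{|x-y|>s\}}\varphi(x_s)\dd\gamma\dd s
\end{equation}
for every Borel function $\varphi\geq0$. For an optimal plan, it is the
coefficient in the Monge--Kantorovich equation
$-\nabla\cdot(\sigma\nabla u)=f^+-f^-$, where $u$ is a Kantorovich
potential.

For (KP), it is known that $f^\pm\in L^p$ implies $\sigma\in L^p$; see
\cite{DP02,DEP,DP04,San09}. This says nothing about (KPb), where the
marginals charge $\partial\Omega$. The difficulty lies in the exported
mass (imports are symmetric), which for a tax $g$ follows the map
\[
T(x)\in\operatorname{argmin}\{|x-y|+g(y)\,:\,y\in\partial\Omega\}.
\]
Dweik and Santambrogio \cite{DS} treated $g=0$ by symmetrization. The
case of a general tax is the main result of \cite{Dw} (Proposition 3.9
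of the arXiv version).

\begin{theorem}[Dweik]\label{thm:dweik}
Assume that $\Omega$ has a uniform exterior ball of radius $r$, and that
$g\in C^{1,1}(\bar\Omega)$ is $\lambda$-Lipschitz with $\lambda<1$. Let
$1\leq p\leq\infty$ and $0\leq f\in L^p(\Omega)$. Then the transport
density between $f$ and $T_\#f$ satisfies
$\|\sigma\|_{L^p}\leq C\|f\|_{L^p}$, where $C$ depends only on
$d,D,\lambda,r$ and a bound on the Hessian of $g$.
\end{theorem}

The proof in \cite{Dw} starts with domains bounded by pieces of spheres.
There one shows that the rays avoid the edges and that $T$ is $C^1$ off
a closed null set, and one bounds the Jacobian of $(1-t)\mathrm{Id}+tT$
near the boundary. An estimate from \cite{San09} handles the interior.
Interpolation and two approximations, of $\Omega$ and of $g$, finish the
argument. Riemannian costs were later considered in \cite{DwR}. Optimal
control offers another approach: value functions of exit-time problems
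are semi-concave \cite{CPS,CS}, and Dweik and Mazanti \cite{DM} turn
such a property into $L^p$ bounds along the optimal flow, for
time-dependent speeds in $C^{1,1}$ domains, by mollifying the velocity
field.

Our aim is to prove Theorem \ref{thm:dweik} by comparing two rays at a
time. We show that each ray can be prolonged beyond $\partial\Omega$ by
an explicit length $\rho$, and we deduce that two rays longer than $s$
satisfy
\begin{equation}\label{eq:key}
|x-x'|\leq\Big(1+\frac s\rho\Big)|x_s-x'_s|.
\end{equation}
Together with \eqref{eq:sigma}, this gives the theorem for all $p$ at
once. We never differentiate $T$ or the potential, and nothing is
approximated or interpolated. Besides basic integration theory, we only
use that a $\kappa$-Lipschitz map from a subset of $\R^d$ to $\R^d$
multiplies outer Lebesgue measure by at most $\kappa^d$.

Several ingredients have a history. Continuing the transport outside
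$\Omega$ is the idea of \cite{DS}, where it is carried out for $g=0$ and
domains with flat or spherical faces. Estimating $\sigma$ through the
intermediate positions of the mass comes from \cite{San09}. That
monotonicity gives interpolating maps a Lipschitz inverse is McCann's
argument for the quadratic cost \cite{McC}. For the distance cost,
related estimates away from the ends of the rays appear in
\cite{CFM,Car}. Our contribution is the prolongation for a general tax
(Proposition \ref{prop:cone}), an explicit form of the semi-concavity
mentioned above, and the direct proof that results from it.

The plan is the following. Section \ref{sec:plans} describes the optimal
plans. Section \ref{sec:Lp} derives Theorem \ref{thm:dweik} from the
prolongation property, and then treats the whole problem (KPb) with the
same tools. Section \ref{sec:zero}, which is only an illustration,
explains the prolongation when $g=0$. Section \ref{sec:proof} proves it
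in general.

\section{Transport with boundary costs: structure of the optimal plans}
\label{sec:plans}

For $g\in C(\partial\Omega)$, set
\[
u(x):=\min_{z\in\partial\Omega}\big(|x-z|+g(z)\big),\qquad
\Gamma_g:=\{(x,y)\in\Omega\times\partial\Omega\,:\,|x-y|+g(y)=u(x)\}.
\]
For a finite positive measure $f$ on $\Omega$, the pure export problem is
\[
\min\Big\{\int\big(|x-y|+g(y)\big)\dd\gamma\,:\,
\gamma\in\mathcal M^+(\Omega\times\partial\Omega),\
(\Pi_x)_\#\gamma=f\Big\}.\tag{P$_g$}
\]

\begin{proposition}\label{prop:export}
An admissible plan solves $(\mathrm P_g)$ if and only if it is
concentrated on $\Gamma_g$. For any measurable choice of $T$, this is
the case for $(\mathrm{Id},T)_\#f$ and for every solution of
{\rm(KP)} between $f$ and $T_\#f$.
\end{proposition}

\begin{proof}
The cost of $\gamma$ is at least $\int u\dd f$, with equality if
$\gamma$ is concentrated on $\Gamma_g$. If it is not, then $\gamma$
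charges the set $\{|x-z|+g(z)<|x-y|+g(y)\}$ for some $z$ in a countable
dense subset of $\partial\Omega$, and sending this mass to $z$ lowers
the cost. For the last assertion, note that $(\mathrm{Id},T)_\#f$ is
concentrated on $\Gamma_g$ and that all plans from $f$ to $T_\#f$ pay
the same tax.
\end{proof}

The rest of this section is not needed for Theorem \ref{thm:dweik}. In
(KPb) one assumes that $g_1,g_2$ are continuous and that
$g_1(x)-g_2(y)\leq|x-y|$. Deleting the part of a plan carried by
$\partial\Omega\times\partial\Omega$ then does not increase its cost. As
in \cite{Dw}, we consider minimizers $\gamma$ without such a part, and
split them into their restrictions $\gamma_{ii},\gamma_{ib},\gamma_{bi}$
to $\Omega\times\Omega$, $\Omega\times\partial\Omega$ and
$\partial\Omega\times\Omega$. A star denotes the image of a plan under
$(x,y)\mapsto(y,x)$.

\begin{proposition}\label{prop:split}
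The plans $\gamma_{ib}$ and $\gamma_{bi}^*$ are concentrated on
$\Gamma_{g_2}$ and $\Gamma_{-g_1}$ respectively. Any two pairs in
$\spt\gamma_{ii}$ satisfy $|x-y|+|x'-y'|\leq|x'-y|+|x-y'|$.
\end{proposition}

\begin{proof}
Each piece may be replaced by any plan on the same product set with the
same marginals in $\Omega$. So $\gamma_{ib}$ and $\gamma_{bi}^*$ solve
$(\mathrm P_{g_2})$ and $(\mathrm P_{-g_1})$ for their own first
marginals, and Proposition \ref{prop:export} applies. Likewise
$\gamma_{ii}$ solves (KP) between its marginals, and the support of an
optimal plan for a continuous cost is cyclically monotone for that cost
\cite[Theorem 1.38]{OTAM}.
\end{proof}

\section{$L^p$ estimates for the transport density}\label{sec:Lp}

We fix $r>0$, $\lambda\in[0,1)$ and $M\geq0$, and make two assumptions.

\smallskip\noindent
(H1) \emph{Uniform exterior ball.} For every $y\in\partial\Omega$ there
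is $b\in\R^d$ with $|y-b|=r$ and $B(b,r)\cap\Omega=\emptyset$.

\smallskip\noindent
(H2) \emph{Semi-concave tax.} The function $g:\partial\Omega\to\R$ is
$\lambda$-Lipschitz, and for every $y\in\partial\Omega$ there is
$q\in\R^d$ with $|q|\leq\lambda$ and
\[
g(z)\leq g(y)+q\cdot(z-y)+\frac M2|z-y|^2
\qquad\text{for all }z\in\partial\Omega.
\]

\begin{remark}\label{rem:hyp}
The tax in Theorem \ref{thm:dweik} satisfies {\rm(H2)}. Here
$C^{1,1}(\bar\Omega)$ consists of the restrictions of $C^{1,1}$
functions on $\R^d$; this is also how it is used in \cite{Dw}, where $g$
is evaluated on the boundaries of larger domains. Take for $M$ the
Lipschitz constant of $\nabla g$, and $q=\nabla g(y)$. The bound
$|\nabla g|\leq\lambda$ holds in $\Omega$, hence on $\partial\Omega$ by
continuity.
\end{remark}

We prolong the ray of each pair $(x,y)\in\Gamma_g$ up to the point
\begin{equation}\label{eq:rho}
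w:=y-\rho e,\qquad\text{where}\quad
\rho:=\frac{1-\lambda^2}{K},\quad K:=M+\frac{1+\lambda}{r}.
\end{equation}
By definition, $u$ is touched from above at $x$ by a cone with vertex
$y$. The next proposition, proved in Section \ref{sec:proof}, says that
the vertex can be moved back to $w$.

\begin{proposition}\label{prop:cone}
Assume {\rm(H1)} and {\rm(H2)}, and let $(x,y)\in\Gamma_g$. Then
\[
u(x')-u(x)\leq|x'-w|-|x-w|\qquad\text{for all }x'\in\Omega.
\]
\end{proposition}

We combine it with two lemmas in which the boundary plays no role.

\begin{lemma}\label{lem:two}
Let $0<s<m$, and let $[x,w]$, $[x',w']$ be any two segments of length at
least $m$ such that
\begin{equation}\label{eq:mono}
|x-w|+|x'-w'|\leq|x'-w|+|x-w'|.
\end{equation}
Then their points $x_s,x'_s$ at distance $s$ from $x,x'$ satisfy
$|x-x'|\leq\frac{m}{m-s}|x_s-x'_s|$.
\end{lemma}

\begin{proof}
Write $x-w=\ell e$ and $x'-w'=\ell'e'$ with $|e|=|e'|=1$ and
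$\ell,\ell'\geq m$. We have
\[
|x'-w|\leq\frac{\ell^2+|x'-w|^2}{2\ell}
=\ell+e\cdot(x'-x)+\frac{|x-x'|^2}{2\ell}.
\]
Adding the symmetric inequality and using \eqref{eq:mono} gives
$(e-e')\cdot(x-x')\leq|x-x'|^2/m$. Therefore
\[
(x_s-x'_s)\cdot(x-x')=|x-x'|^2-s(e-e')\cdot(x-x')
\geq\Big(1-\frac sm\Big)|x-x'|^2,
\]
and the Cauchy--Schwarz inequality concludes.
\end{proof}

From now on $1\leq p\leq\infty$, and $p'$ is the conjugate exponent.

\begin{lemma}\label{lem:holder}
Let $\gamma$ be a plan with first marginal $f\in L^p(\Omega)$, and let
$s>0$. Let $G\subset\{x\neq y\}$ be a Borel set in which any two pairs
satisfy $|x-x'|\leq\kappa|x_s-x'_s|$. Then, for every Borel function
$\varphi\geq0$,
\[
\int_G\varphi(x_s)\dd\gamma
\leq\kappa^{d/p'}\|f\|_{L^p}\|\varphi\|_{L^{p'}}.
\]
\end{lemma}

\begin{proof}
Since $f(x)>0$ for $\gamma$-a.e.\ pair, we can write $\gamma=f(x)\eta$,
where the first marginal of $\eta$ is $1_{\{f>0\}}\Leb$. For a Borel set
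$A\subset\R^d$, let $G_A:=\{(x,y)\in G:x_s\in A\}$. On $G_A$ the point
$x$ is a $\kappa$-Lipschitz function of $x_s\in A$, so $\Pi_x(G_A)$ has
outer measure at most $\kappa^d\Leb(A)$. Hence
$\eta(G_A)\leq\kappa^d\Leb(A)$, that is, $(x,y)\mapsto x_s$ sends
$\eta|_G$ to a measure bounded by $\kappa^d\Leb$. By H\"older's
inequality,
\[
\int_G f(x)\varphi(x_s)\dd\eta
\leq\|f(x)\|_{L^p(\eta)}\,\|\varphi(x_s)\|_{L^{p'}(\eta|_G)}
\leq\|f\|_{L^p}\,\kappa^{d/p'}\|\varphi\|_{L^{p'}}.\qedhere
\]
\end{proof}

We can now prove the main estimate. By Proposition \ref{prop:export} and
Remark \ref{rem:hyp}, it contains Theorem \ref{thm:dweik}.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)} and {\rm(H2)}. Let $\gamma$ be a plan concentrated on
$\Gamma_g$, with first marginal $f\in L^p(\Omega)$. Then its transport
density is absolutely continuous, and
\[
\|\sigma\|_{L^p}\leq D\Big(1+\frac D\rho\Big)^{d/p'}\|f\|_{L^p}.
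\]
\end{theorem}

\begin{proof}
Let $s>0$ and take two pairs in $G:=\Gamma_g\cap\{|x-y|>s\}$. Applying
Proposition \ref{prop:cone} to each of them and adding, we find that the
prolonged rays satisfy \eqref{eq:mono}. They are longer than
$m:=s+\rho$, so Lemma \ref{lem:two} gives \eqref{eq:key}. Thus Lemma
\ref{lem:holder} applies with $\kappa=1+s/\rho$, and \eqref{eq:sigma}
yields
\[
\int\varphi\dd\sigma\leq\|f\|_{L^p}\|\varphi\|_{L^{p'}}
\int_0^D\Big(1+\frac s\rho\Big)^{d/p'}\dd s
\]
for every Borel function $\varphi\geq0$. Indicators of null sets show
that $\sigma\ll\Leb$, and the estimate follows from the converse of
H\"older's inequality.
\end{proof}

The two lemmas also control the mass that travels between interior
points, so the result for (KPb) needs no earlier summability theorem
either.

\begin{proposition}\label{prop:full}
Assume {\rm(H1)}, and that $g_2$ and $-g_1$ satisfy {\rm(H2)}. Let
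$f^\pm\in L^p(\Omega)$ and let $\gamma$ be a minimizer for {\rm(KPb)}
with $\gamma(\partial\Omega\times\partial\Omega)=0$. Then
\[
\|\sigma\|_{L^p(\R^d)}\leq
D\Big[\Big(1+\frac D\rho\Big)^{d/p'}+2^{d/p'-1}\Big]
\big(\|f^+\|_{L^p}+\|f^-\|_{L^p}\big).
\]
\end{proposition}

\begin{proof}
The first marginals of $\gamma_{ib}$ and $\gamma_{ii}$ are at most
$f^+$, and those of $\gamma_{bi}^*$ and $\gamma_{ii}^*$ are at most
$f^-$. Exchanging $x$ and $y$ does not change a transport density, so
Proposition \ref{prop:split} and Theorem \ref{thm:main} take care of
$\gamma_{ib}$ and $\gamma_{bi}$. For the density $\sigma_{ii}$ of
$\gamma_{ii}$, we cut each segment at its midpoint, as in \cite{San09}:
\[
\int\varphi\dd\sigma_{ii}
=\int_0^{D/2}\!\!\int_{\{|x-y|>2s\}}\varphi(x_s)
\dd(\gamma_{ii}+\gamma_{ii}^*)\dd s.
\]
By Proposition \ref{prop:split}, Lemma \ref{lem:two} applies with $w=y$
and $m=2s$ on $\spt\gamma_{ii}\cap\{|x-y|>2s\}$, and likewise for
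$\gamma_{ii}^*$. Lemma \ref{lem:holder} with $\kappa=2$, used for each
of these two plans, gives
$\|\sigma_{ii}\|_{L^p}\leq\frac D2\,2^{d/p'}
(\|f^+\|_{L^p}+\|f^-\|_{L^p})$.
\end{proof}

\section{The case of a zero tax}\label{sec:zero}

When $g=0$ we may take $\lambda=M=0$, so that $\rho=r$, and Proposition
\ref{prop:cone} has a simple meaning. Let $(x,y)\in\Gamma_0$ and let
$B(b,r)$ be an exterior ball at $y$. For $x'\in\Omega$, the segment
$[x',b]$ meets $\partial\Omega$ before it enters the ball, whence
\[
u(x')\leq|x'-b|-r.
\]
At $x'=x$ this reads $|x-y|+|y-b|\leq|x-b|$. So equality holds,
$y\in[x,b]$ and $w=b$: each ray is prolonged to the centre of its
exterior ball.

For $d\geq2$ one cannot go further. In the annulus
$\{r<|x|<r+2\}$, the rays that end on the inner sphere all meet at the
origin after exactly this length. For $f=1$ one finds
\[
\sigma(x)=\frac{(r+1)^d-|x|^d}{d\,|x|^{d-1}}\qquad\text{if }r<|x|<r+1,
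\]
so the constant for $p=\infty$ must blow up as $r\to0$.

\section{Proof of the prolongation property}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Let $b$ and $q$ be given by (H1) and (H2) at $y$, and set $n:=(y-b)/r$.

\smallskip\noindent
\emph{Step 1: $e-q$ is a nonnegative multiple of $n$.} This is the
transversality condition of optimal control (compare
\cite[Section 8.4]{CS}), which we check without any smoothness of
$\partial\Omega$. The half-open segment $[x,y)$ lies in $\Omega$,
because a boundary point $z$ on it would satisfy
$|x-z|+g(z)\leq u(x)-(1-\lambda)|z-y|<u(x)$. Consider the convex function
\[
F(z):=|x-z|+g(y)+q\cdot(z-y)+\frac M2|z-y|^2,\qquad z\in\R^d,
\]
for which $F(y)=u(x)$ and $\nabla F(y)=q-e$. By (H2), the convex set
$\{F<u(x)\}$ does not meet $\partial\Omega$. Since $(q-e)\cdot e<0$, it
contains the points $y+te\in\Omega$ for small $t>0$, so it is contained
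in $\Omega$. Hence $F\geq F(y)$ on $B(b,r)$, and
$(q-e)\cdot v\geq0$ whenever $n\cdot v<0$. This means that $e-q=an$ with
$0\leq a\leq1+\lambda$.

For $z\in\bar\Omega$, the inequality $|z-b|^2\geq r^2$ reads
$-n\cdot(z-y)\leq|z-y|^2/(2r)$. Multiplying by $a$, we get
\begin{equation}\label{eq:ball}
(q-e)\cdot(z-y)\leq\frac{1+\lambda}{2r}|z-y|^2
\qquad\text{for all }z\in\bar\Omega.
\end{equation}
In particular $w\notin\bar\Omega$. Indeed, for $z=w$ the left-hand side
is at least $(1-\lambda)\rho$, while the right-hand side is at most
$K\rho^2/2=(1-\lambda^2)\rho/2<(1-\lambda)\rho$.

\smallskip\noindent
\emph{Step 2: completing the square.} Let $z\in\partial\Omega$, and put
$h:=z-y$ and $\delta:=g(z)-g(y)$. By (H2) and \eqref{eq:ball} we have
$|\delta|\leq\lambda|h|$ and $\delta\leq e\cdot h+\frac K2|h|^2$. As
$\rho K+\lambda^2=1$ by \eqref{eq:rho},
\[
(\rho+\delta)^2\leq\rho^2+2\rho\,e\cdot h+(\rho K+\lambda^2)|h|^2
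=|\rho e+h|^2=|z-w|^2.
\]
Thus $g(z)\leq g(y)-\rho+|z-w|$ for every $z\in\partial\Omega$.

Now let $x'\in\Omega$. Since $w\notin\bar\Omega$, the segment $[x',w]$
contains a point $z\in\partial\Omega$, and
\[
u(x')\leq|x'-z|+g(z)\leq|x'-w|+g(y)-\rho=|x'-w|+u(x)-|x-w|.\qedhere
\]
\end{proof}

\end{document}
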